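# Optimal Maximization of Non-Submodular, Monotonic Functions under Knapsack Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

A monotonic function with submodularity ratio $\gamma$ can be maximized within a factor $1-e^{-\gamma}$ under a cardinality constraint, and this factor is optimal. We show that the same factor is attained, without any loss, under a knapsack constraint. The algorithm is deterministic, does not know $\gamma$, and makes $O(n^6)$ queries to a set function. A threshold variant has polynomial query complexity on the integer lattice. A second knapsack changes the answer: for every fixed $\gamma<1$ and $d\ge2$ knapsacks, ratio $1-e^{-\gamma}-\varepsilon$ takes $n^{\Theta(1/\varepsilon)}$ queries.

## 1 Introduction

Many selection problems have neither diminishing returns nor equal costs. In sparse regression, one feature can make another more useful, and features differ in the cost of measuring them. In viral marketing, an incentive to one user can amplify an incentive to another, and incentives differ in price. A standard measure of the departure from diminishing returns is the submodularity ratio $\gamma_s$. With equal costs, the greedy algorithm has ratio $1-e^{-\gamma_s}$ (Das and Kempe, 2011), and no polynomial number of queries improves this by a constant (Harshaw et al., 2019).

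In this work, we consider maximization subject to a knapsack constraint (MKC). Let $S$ be a set of size $n$, let $b\in\mathbb N^S$ be a box, and let the costs $c_s$ and the budget $B$ be positive integers. Let $f$ be monotonic on $\{x\in\mathbb N^S:x\le b\}$, with $f(0)=0$. Writing $c(x)=\sum_s c_sx_s$, determine

$$\max\{f(x):x\le b,\ c(x)\le B\}.\tag{MKC}$$

Set functions are the case $b=\mathbf 1$.

For submodular $f$, Sviridenko (2004) obtained ratio $1-1/e$ by guessing three elements and continuing greedily. His analysis charges the first optimal element that does not fit to the guessed elements: its gain was small at the start, so it is small at the end. Without submodularity this inference fails. To our knowledge, it has remained open whether $1-e^{-\gamma_s}$ is attainable for Problem MKC.

On the lattice, we add copies in blocks using the *pivots* of Kuhnle et al. (2018), who showed that a threshold algorithm for a cardinality constraint needs only local certificates. The copies it adds meet the threshold on average, and the next copy fails the threshold at the point where it is tested. Gains elsewhere may rise or fall. We handle the knapsack constraint by testing gains against modified prices, chosen so that every move the algorithm considers fits in the budget. Our main contributions are:

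- **One knapsack.** ReserveGreedy has ratio $1-e^{-\gamma_s}$ and makes $O(n^6)$ queries to a set function (Theorem 1). It guesses four elements, holds them in reserve, and offers the first two that it adds at half price.
- **The lattice.** ThresholdReserve has ratio $1-e^{-\gamma_d}-\varepsilon$, where $\gamma_d$ is the diminishing-return (DR) ratio. Its query complexity is polynomial in $n$, $\log B$ and $1/\varepsilon$ (Theorem 2).
- **Several knapsacks.** For set functions and $d\ge2$ knapsacks, ratio $1-e^{-\gamma_s}-\varepsilon$ is attained deterministically with $n^{O(d\log d/\varepsilon)}$ queries (Theorem 3).
- **Lower bounds.** For every $\gamma_s<1$, two knapsacks require $n^{\Omega(1/\varepsilon)}$ queries, even with randomization (Theorem 4). For small $\gamma_s$, one knapsack requires $\Omega(n^2)$ queries (Theorem 5).

## 2 Related Work

**Submodular Functions and Knapsacks.** Partial enumeration was used by Khuller et al. (1999) and Sviridenko (2004). Two guesses suffice for submodular functions (Kulik et al., 2021; Feldman et al., 2023), and Ene and Nguyen (2019) obtain $1-1/e-\varepsilon$ in nearly linear time. Kulik et al. (2013) obtain $1-1/e-\varepsilon$ for a constant number of knapsacks. All of these analyses use submodularity.

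**Non-Submodular Functions.** Chen et al. (2018) initiated the study of the submodularity ratio under matroid constraints; see Thiery and Ward (2022) and Fu et al. (2026) for improvements. Ward and Feldman (2026) note that almost all work on this parameter still concerns cardinality constraints.

For cost constraints, Qian et al. (2017) and Bian et al. (2020) prove ratio $\frac{\gamma_d}{2}(1-e^{-\gamma_d})$. Their parameter $\gamma_d$ is at most $\gamma_s$ and can vanish when $\gamma_s>0$. Zhang et al. (2022) state a bound $(1-e^{-\alpha\gamma_s})/\alpha$ for a greedy algorithm, where $\alpha$ is a curvature. We know this statement only from their abstract. By Theorem 5, such a bound cannot hold for arbitrary costs unless the algorithm makes $\Omega(n^2)$ queries on instances whose solutions have two elements.

**Thresholds and Pivots.** Decreasing thresholds are due to Badanidiyuru and Vondrák (2014), and Soma and Yoshida (2018) carried them to DR-submodular lattice functions. Lemma 1 and the witnesses of Property 1 are adapted from Kuhnle et al. (2018).

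**Other Ideas We Use.** Exponential weights for several knapsacks follow Azar and Gamzu (2012). The reserve is related in spirit to the capacity left unused by measured continuous greedy (Feldman et al., 2011). Our lower bounds hide an optimal solution as in Nemhauser and Wolsey (1978) and Harshaw et al. (2019). The averaging recursion in Theorem 4 resembles the one in Cover's (1965) analysis of binary prediction.

## 3 Non-Submodularity on the Lattice

**Notations.** Let $\mathbf s$ be the unit vector of $s\in S$, and write $\delta_u(v)=f(v+u)-f(v)$. We regard a vector as a multiset of *copies* of elements. Let $k$ be the largest number of copies in a feasible vector. Fix an optimal solution $\Omega$, and put $\mathrm{OPT}=f(\Omega)$ and $R(g)=\mathrm{OPT}-f(g)$. The function $f$ is accessed through a value oracle.

**Definition 1.** The *submodularity ratio* $\gamma_s$ is the largest number in $[0,1]$ such that, for all $v\le u\le b$,
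$$\gamma_s\,(f(u)-f(v))\le\sum_s(u_s-v_s)\,\delta_{\mathbf s}(v).$$

**Definition 2.** The *DR ratio* $\gamma_d$ is the largest number in $[0,1]$ such that $\gamma_d\,\delta_{\mathbf s}(u)\le\delta_{\mathbf s}(v)$ whenever $v\le u$ and $u+\mathbf s\le b$.

These are the definitions of Kuhnle et al. (2018), and telescoping gives $\gamma_d\le\gamma_s$. We assume $\gamma_s>0$. By monotonicity, for every $g\le b$,

$$\gamma_sR(g)\le\sum_s(\Omega\vee g-g)_s\,\delta_{\mathbf s}(g),\tag{1}$$

where $\vee$ is the coordinate-wise maximum.

## 4 Algorithms

### 4.1 The ReserveGreedy Algorithm

**Description.** A *reserve* is a feasible vector $h$ with exactly four copies. Let $w$ be the least cost of a copy in $h$, and put

$$B'=B-c(h),\qquad D=B'+2w,\qquad L=\{s:c_s\le w\}.$$

The algorithm performs one *run* for each reserve. A run starts from $g=0$, with all four copies of $h$ *pending*. It maintains $g=x+h-p$, where $p$ is the vector of pending copies and $x$ counts the *ordinary* copies added. Two kinds of move are available.

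- An ordinary copy of $s\in L$ may be added if $x_s<b_s-h_s$. Its *price* is $c_s$.
- A pending copy may be added. Its price $\pi$ is $w/2$ if fewer than two copies of $h$ have been added, and $w$ otherwise.

Prices never decrease. Let $y$ be the total price paid so far. The run *closes* as soon as $y>D$. Let $\tau^*(g)$ be the largest ratio of gain to price among the available moves, or $0$ if there are none.

**Pivot.** Ordinary copies are added in blocks found by the following lemma, which is proved in Appendix A.

**Lemma 1** (Kuhnle et al., 2018). *Given $g$, $s$, $t>0$ and $l_{\max}\ge0$ with $g+l_{\max}\mathbf s\le b$, one can find with $O(\log(2+l_{\max}))$ queries an integer $l\in[0,l_{\max}]$, called a pivot, such that*

$$\delta_{l\mathbf s}(g)\ge lt,\tag{P1}$$
$$l=l_{\max}\quad\text{or}\quad\delta_{\mathbf s}(g+l\mathbf s)<t.\tag{P2}$$

**Algorithm 1: Sweep$(\tau)$**

1. For each pending copy, say of element $s$:
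   - If $\delta_{\mathbf s}(g)\ge\tau\pi$, add the copy.
   - If $y>D$, close the run.
2. For each $s\in L$:
   - Set $l_{\max}\gets\min\{b_s-h_s-x_s,\ \lfloor(D-y)/c_s\rfloor+1\}$.
   - Find a pivot $l$ for $t=\tau c_s$, and add $l$ ordinary copies of $s$.
   - If $y>D$, close the run.

**Algorithm 2: ReserveGreedy**

1. Evaluate every feasible vector with at most three copies.
2. For each reserve $h$, start a run. While it has not closed and $\tau^*(g)>0$, call Sweep$(\tau^*(g))$.
3. Return the best vector among those of step 1 and the final vectors of the runs.

**Performance ratio.** The half price serves two purposes. It leaves room for the move that closes the run, and it keeps the price of the missing part of $\Omega$ at most $D$.

**Lemma 2.** *Throughout every run, $g$ is feasible.*

*Proof.* The box is respected because $x\le b-h$. View a block as a sequence of single copies. By the choice of $l_{\max}$, each copy is added from a state with $y\le D$.

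Suppose that $j$ copies of $h$ have been added in such a state. For $j=0,1,2,3,4$, their total price is $0,\ w/2,\ w,\ 2w,\ 3w$, which is at least $(j-1)w$. Hence

$$c(x)\le D-(j-1)w=B'+(\lVert p\rVert_1-1)w.$$

One more move either raises $c(x)$ by at most $w$ or lowers $\lVert p\rVert_1$ by one. Afterwards, therefore, $c(x)\le B'+\lVert p\rVert_1w\le B'+c(p)$, and

$$c(g)=c(x)+c(h)-c(p)\le B.\qquad\square$$

If $\Omega$ has at least four copies, call the run whose reserve consists of its four costliest copies the *correct run*.

**Lemma 3.** *At every state of the correct run, each copy in $\Omega\vee g-g$ can be assigned an available move on the same element, so that the current prices of the assigned moves sum to at most $D$.*

*Proof.* The vector $\Omega'=\Omega-h$ is supported on $L$ and satisfies $\Omega'\le b-h$ and $c(\Omega')\le B'$. Moreover,

$$\Omega\vee g-g=(p+\Omega'-x)_+\le p+(\Omega'-x)_+.$$

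If $\Omega'_s>x_s$, then an ordinary copy of $s$ is available. So the second term has total price at most $B'$. The first has total price $\lVert p\rVert_1\pi$. This is at most $4\cdot w/2$ while $\pi=w/2$, and at most $2\cdot w$ afterwards. $\square$

**Lemma 4.** *Let $\rho>0$. Suppose that a run closes, and that every addition to a vector $g$ was made at a threshold $\tau\ge\rho R(g)/D$. Then the final vector has value at least $(1-e^{-\rho})\mathrm{OPT}$.*

*Proof.* By (P1) and the test in step 1 of Sweep, an addition of total price $a$ gains at least $\tau a$. By Lemma 2, $R(g)\ge0$. Thus the new residual is at most $(1-\rho a/D)R(g)\le e^{-\rho a/D}R(g)$. The prices of all additions sum to more than $D$. $\square$

**Theorem 1.** *On every instance of Problem MKC, ReserveGreedy returns a feasible vector $g$ with*
$$f(g)\ge(1-e^{-\gamma_s})\,\mathrm{OPT}.$$
*Its query complexity is $O(n^5k\log(2k))$. For set functions it is $O(n^5k)\subseteq O(n^6)$.*

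*Proof.* If $\Omega$ has at most three copies, step 1 finds an optimal solution. Otherwise, consider the correct run. By (1) and Lemma 3, at every state,

$$\gamma_sR(g)\le\tau^*(g)\,D.$$

If the run stops because $\tau^*(g)=0$, then $g$ is optimal. Otherwise it closes. A sweep that starts at $g_0$ uses the threshold $\tau^*(g_0)\ge\gamma_sR(g_0)/D$, and $R$ does not increase during the sweep. So Lemma 4 applies with $\rho=\gamma_s$.

*Query complexity.* Every sweep adds a copy. Indeed, if nothing has been added when the move attaining $\tau^*$ is considered, then that move passes its test; for an ordinary move, (P2) excludes $l=0$. Hence a run has at most $k$ sweeps. The argument of Lemma 2 shows that $g+l_{\max}\mathbf s$ is feasible, so $l_{\max}\le k$. A sweep therefore makes $O(n\log(2k))$ queries, and $O(n)$ for set functions. There are $O(n^4)$ reserves. $\square$

Harshaw et al. (2019) prove that, for all constants $\gamma\in(0,1]$ and $\varepsilon>0$, no algorithm with polynomially many queries has ratio $1-e^{-\gamma}+\varepsilon$ on set functions with $\gamma_s\ge\gamma$, even with unit costs. Thus the ratio in Theorem 1 is optimal.

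**Remark 1.** The proof uses Definition 1 only for pairs $(g,\Omega\vee g)$ with $g$ feasible. For the $R^2$ objective of regression, Das and Kempe (2011) bound the ratio on such pairs from below by the smallest $2k$-sparse eigenvalue $\lambda$ of the correlation matrix. Hence ReserveGreedy has ratio $1-e^{-\lambda}$ for feature selection with arbitrary feature costs.

### 4.2 The ThresholdReserve Algorithm

On the lattice, $k$ can be exponential in the input size. We now fix the thresholds in advance, so that the number of sweeps is small.

**Description.** Given $\varepsilon\in(0,1)$, let $\kappa=1-\varepsilon$ and $T=\lceil\varepsilon^{-1}\ln(6B/\varepsilon)\rceil$. ThresholdReserve is Algorithm 2 with a different loop in step 2. Until the run closes, it calls Sweep$(\tau_i)$ for $i=0,\dots,T$, where $\tau_i=\kappa^i\tau^*(0)$. If $\tau^*(0)=0$, the run stops at once.

Put $\sigma_0=\tau_0$ and $\sigma_i=\tau_{i-1}$ for $i\ge1$. We use the index $i=T+1$ for the state after the last sweep.

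**Property 1.** *During sweep $i$ of a run that has not closed, every available move on an element $s$ has a witness $v\le g$ such that $\delta_{\mathbf s}(v)$ is at most $\sigma_i$ times the current price of the move.*

*Proof.* Moves never become newly available, and prices never decrease. For $i=0$, take $v=0$. For $i\ge1$, a copy that is still pending failed its test in sweep $i-1$. For an available ordinary move, the pivot in sweep $i-1$ was smaller than $l_{\max}$; otherwise the run would have closed or the move would be unavailable. So (P2) gives the witness. $\square$

**Theorem 2.** *ThresholdReserve returns a feasible vector $g$ with*
$$f(g)\ge(1-e^{-\gamma_d}-\varepsilon)\,\mathrm{OPT}.$$
*Its query complexity is $O(n^5\varepsilon^{-1}\log(2B)\log(2B/\varepsilon))$.*

*Proof.* The bound is trivial if $\gamma_d<\varepsilon$, so assume $\gamma_d\ge\varepsilon$. As before, consider the correct run. If $\tau^*(0)=0$, then $\mathrm{OPT}=0$ by (1) and Lemma 3.

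Otherwise, fix a state $g$ in sweep $i$, and add the copies of $\Omega\vee g-g$ one at a time. Each is added to a vector that dominates its witness. By Definition 2, Property 1 and Lemma 3,

$$\gamma_dR(g)\le\sigma_iD.$$

Since $\tau_i\ge\kappa\sigma_i$, Lemma 4 applies with $\rho=\kappa\gamma_d$ if the run closes. This gives ratio $1-e^{-\kappa\gamma_d}\ge1-e^{-\gamma_d}-\varepsilon$.

Suppose the run does not close. Every move available at $0$ yields a feasible vector and has price at least $1/2$, so $\tau_0\le2\,\mathrm{OPT}$. Also $D\le B$ and $\kappa^T\le\varepsilon/(6B)$. Therefore

$$R(g)\le\frac{\tau_TD}{\gamma_d}\le\frac{\mathrm{OPT}}3\le e^{-\gamma_d}\,\mathrm{OPT}.$$

*Query complexity.* Each of the $O(n^4)$ runs has at most $T+1$ sweeps. Each sweep makes $O(n\log(2B))$ queries, by Lemma 1. $\square$

**Remark 2.** The loss of $\varepsilon$ can be removed with more queries. Following Ene and Nguyen (2016), split each $\min\{b_s,B\}$ into $O(\log(2B))$ positive integers whose subset sums give all the smaller integers, and treat each part as an element. Summing Definition 2 along a part shows that the resulting set function has DR ratio at least $\gamma_d$. Theorem 1 then gives ratio $1-e^{-\gamma_d}$ with $O((n\log(2B))^6)$ queries.

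### 4.3 The MultiReserve Algorithm

Now let $f$ be a set function, subject to $d\ge2$ constraints $c_r(A)\le B_r$ with non-negative costs.

**Description.** Put $\lambda=\lceil\varepsilon^{-1}\ln d\rceil$ and $q=4\lambda+4$. The algorithm evaluates every feasible set with fewer than $q$ elements. It performs a run for every feasible set $H$ with $q\le|H|\le dq$, and returns the best set found.

In a run, let $H_r$ consist of $q$ elements of $H$ with the largest $r$-th costs, and let $w_r$ be the least of these costs. Define

$$L=\{a\notin H:c_r(a)\le w_r\text{ for all }r\},\qquad C_r=B_r-c_r(H)+(3\lambda+2)w_r.$$

No subset of $H\cup L$ violates a constraint with $w_r=0$, so such constraints are discarded. If none remains, the run returns $H\cup L$.

The $r$-th price of an element $a$ is

- $c_r(a)$, if $a\in L$;
- $0$, if $a\in H\setminus H_r$;
- $w_r/2$, if $a\in H_r$ and fewer than $q/2$ elements of $H_r$ have been added;
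- $w_r$, if $a\in H_r$ and at least $q/2$ have been added.

Let $y_r$ be the total $r$-th price paid, and put

$$\Phi=\frac1\lambda\ln\sum_re^{\lambda y_r/C_r}.$$

Let $\Delta(a)$ be the increase in $\Phi$ that adding $a$ would cause. The run starts from $A=\emptyset$. While $y_r\le C_r$ for all $r$, it adds the element of $(H\cup L)\setminus A$ with positive gain that maximizes $\delta_a(A)/\Delta(a)$, where a zero denominator gives $+\infty$. It stops if there is no such element.

**Theorem 3.** *For $\varepsilon\in(0,1)$, MultiReserve returns a feasible set of value at least*
$$(1-e^{-(1-\varepsilon)\gamma_s})\,\mathrm{OPT}\ \ge\ (1-e^{-\gamma_s}-\varepsilon)\,\mathrm{OPT}.$$
*Its query complexity is $n^{O(d\log d/\varepsilon)}$.*

*Proof.* Suppose that $p_r$ elements of $H_r$ are pending. The price paid for the other elements of $H_r$ is at least $(3q/4-p_r)w_r$. Since $3q/4=3\lambda+3$, the condition $y_r\le C_r$ implies

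$$c_r(A\cap L)\le B_r-c_r(H)+(p_r-1)w_r.$$

As in Lemma 2, one more addition leaves $A$ feasible.

Assume $|\Omega|\ge q$. Consider the run in which $H$ is the union, over $r$, of $q$ elements of $\Omega$ with the largest $r$-th costs. Then $\Omega\subseteq H\cup L$, so we may assume that some constraint remains.

**Claim 1.** *At every state of this run, $\sum_{a\in\Omega\setminus A}\Delta(a)\le1$.*

*Proof.* Put $\mu_r=w_r/C_r$, and let $z_r(a)\le\mu_r$ be the current $r$-th price of $a$ divided by $C_r$. The pending elements of $H_r$ have total price at most $qw_r/2=(2\lambda+2)w_r$. Also $c_r(\Omega\setminus H)\le B_r-c_r(H)$. Hence

$$\sum_{a\in\Omega\setminus A}z_r(a)\le1-\lambda\mu_r.$$

Let $\omega_r$ be proportional to $e^{\lambda y_r/C_r}$, with $\sum_r\omega_r=1$. Using $\ln t\le t-1$ and $e^t-1\le te^t$,

$$\Delta(a)=\frac1\lambda\ln\sum_r\omega_re^{\lambda z_r(a)}\le\sum_r\omega_rz_r(a)e^{\lambda\mu_r}.$$

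Summing over $a$ gives at most $\sum_r\omega_r(1-\lambda\mu_r)e^{\lambda\mu_r}\le1$. $\square$

If no element has positive gain, then $A$ is optimal by (1). Otherwise, (1) and Claim 1 show that the chosen element gains at least $\gamma_sR(A)\Delta(a)$. So each step multiplies $R$ by at most $e^{-\gamma_s\Delta(a)}$. Initially $\Phi\le(\ln d)/\lambda\le\varepsilon$, and $\Phi>1$ once some $y_r$ exceeds $C_r$. The ratio follows.

*Query complexity.* There are $O(n^{dq})$ runs, each with $O(n^2)$ queries. $\square$

## 5 Lower Bounds

In this section, $f$ is a set function, and algorithms may be randomized and may query infeasible sets. Ratios are in expectation. The ground set has two parts $S_1,S_2$ of size $n/2$, and $z(A)=(|A\cap S_1|,|A\cap S_2|)$.

**Overview.** With two knapsacks, a function can shift gain toward whichever kind of element the solution already has in excess. A random walk collects the average gain, but it ends about $\sqrt k$ elements out of balance. We make the balanced endpoint worse by order $1/\sqrt k$. To recover this loss, an algorithm must find order $\sqrt k$ optimal elements in a single query.

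The following standard lemma is proved in Appendix B.

**Lemma 5.** *Let $\Omega$ be a random feasible set, let $\bar R:2^S\to[0,1]$, and let $\eta\in(0,1)$. For each $\Omega$, let $R_\Omega$ satisfy $0\le R_\Omega\le\bar R$, $R_\Omega(\emptyset)=1$ and $R_\Omega(\Omega)=0$. Suppose that:*

1. *$1-R_\Omega$ is monotonic with submodularity ratio at least $\gamma$;*
2. *$\bar R(A)\le\eta$ whenever $|A|\ge M$;*
3. *$\Pr[R_\Omega(A)\ne\bar R(A)]\le p$ whenever $|A|<M$;*
4. *$1-\bar R(A)\le v$ for all feasible $A$.*

*Then, for every algorithm with at most $Q$ queries, there is a function with $\gamma_s\ge\gamma$ and $\mathrm{OPT}=1-\eta$ on which the expected value of the output is at most $v+(Q+1)p$.*

**Theorem 4.** *Let $\gamma\in(0,1)$, $c_\gamma=\gamma(1-\gamma)^2/(3\cdot10^6)$ and $0<\varepsilon\le c_\gamma$. For all sufficiently large even $n$, every algorithm with ratio $1-e^{-\gamma}-\varepsilon$ on functions with $\gamma_s\ge\gamma$ under two knapsack constraints makes more than $n^{\lfloor c_\gamma/\varepsilon\rfloor}$ queries in the worst case.*

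In particular, no algorithm with polynomial query complexity has ratio $1-e^{-\gamma}$ under two knapsacks.

*Proof.* Set

$$q=\lfloor c_\gamma/\varepsilon\rfloor,\qquad\theta=\frac{1-\gamma}9,\qquad m=\lceil32q/\theta\rceil,$$
$$k=4m^2,\qquad K=2k,\qquad\alpha=\frac{\gamma}{K-2q},\qquad\eta=\frac{q\alpha}3.$$

In this proof, $k$ is the capacity of each knapsack: a set is feasible if it has at most $k$ elements of each part. Since $2q\le\theta K$,

$$K\alpha(1-\theta)\le\gamma,\qquad\text{and so}\qquad K\alpha\le9/8.\tag{2}$$

Since $m\le33q/\theta$, we have $\eta\ge q\gamma/(24m^2)\ge c_\gamma/q\ge\varepsilon$.

**The visible function.** Define $U:\mathbb N^2\to[0,m]$ by

$$U(z)=\begin{cases}\max\{0,\ m+k-\max(z_1,z_2)\},&z_1+z_2\ge K,\\[2pt] \tfrac12\big(U(z+e_1)+U(z+e_2)\big),&z_1+z_2<K.\end{cases}$$

Neighboring points of the line $z_1+z_2=K$ have values that differ by at most $1$. By induction, the same holds on every lower line. Hence, for all $z$,

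$$|U(z+e_i)-U(z)|\le1,\qquad U(z+e_1)+U(z+e_2)\le2U(z).$$

Also $U(k,k)=m$. If $X$ is binomial with parameters $2k$ and $1/2$, then

$$U(0)=\mathbb E\max\{0,m-|X-k|\}\le\frac{m^2}{\sqrt{\pi k}}\le\frac m2.$$

Now put

$$V(z)=(1-\alpha)^{z_1+z_2}\,\frac{1+\theta\alpha U(z)}{1+\theta\alpha U(0)},\qquad g_i(z)=1-\frac{V(z+e_i)}{V(z)}.$$

The properties of $U$ give

$$|g_i(z)-\alpha|\le\theta\alpha,\qquad g_1(z)+g_2(z)\ge2\alpha.\tag{3}$$

**Claim 2.** $V(k,k)\ge e^{-\gamma}+4\eta$.

*Proof.* By (2) and the identity $K\alpha=\gamma+2q\alpha$,

$$-K\ln(1-\alpha)\le K\alpha+\frac{K\alpha^2}{1-\alpha}\le\gamma+4q\alpha.$$

Let $t=\theta\alpha m$, so that $32q\alpha\le t\le1$. The logarithm of the fraction in $V(k,k)$ is at least $\ln\frac{1+t}{1+t/2}\ge t/4\ge8q\alpha$. Thus $V(k,k)\ge e^{-\gamma+4q\alpha}\ge e^{-\gamma}+12\eta/e$. $\square$

**The hidden solution.** Let $\Omega$ consist of a uniformly random $k$-subset of each part, chosen independently. Define

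$$\psi_i=\begin{cases}1,&0\le i<q,\\[2pt] \dfrac{1-\gamma/(K-i)}{1-\alpha(1-\theta)},&q\le i\le K-2,\\[6pt] 0,&i=K-1.\end{cases}$$

By (2), all $\psi_i$ lie in $[0,1]$. Set

$$\bar R(A)=V(z(A)),\qquad R_\Omega(A)=\bar R(A)\prod_{0\le i<|A\cap\Omega|}\psi_i.$$

**Claim 3.** *The function $1-R_\Omega$ is monotonic and has submodularity ratio at least $\gamma$.*

*Proof.* Monotonicity follows from (3) and $\psi_i\in[0,1]$. Fix $A$ with $R_\Omega(A)>0$, since otherwise there is nothing to prove. Let $j=|A\cap\Omega|$ and $\nu=K-j\ge1$. For $a\notin A$, define the relative gain

$$r_a=1-\frac{R_\Omega(A+a)}{R_\Omega(A)}.$$

If $a\in S_i\setminus\Omega$, then $r_a=g_i$. If $a\in S_i\cap\Omega$, then $r_a=1-(1-g_i)\psi_j$. In the latter case, (2) and (3) give two bounds.

- If $j\ge q$, then $r_a\ge\gamma/\nu$.
- If $\nu\ge2$, then $r_a\le\gamma/\nu+2\theta\alpha\le(1-6\theta)/\nu$.

By Bernoulli's inequality, the second bound yields $1-r_a\ge(1-1/\nu)^{1-6\theta}$. This inequality also holds for $\nu=1$.

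Let $Y$ be disjoint from $A$. Write $Y_0=Y\setminus\Omega$, $Y_1=Y\cap\Omega$ and $\phi=|Y_1|/\nu$. Add $Y_1$ and then $Y_0$, one element at a time. Applying the bounds at each intermediate set gives

$$\begin{aligned}1-\frac{R_\Omega(A\cup Y)}{R_\Omega(A)}&\le1-(1-\phi)^{1-6\theta}+|Y_0|\alpha(1+\theta)\\&\le\phi-6\theta\phi(1-\phi)+|Y_0|\alpha(1+\theta).\end{aligned}$$

The last step uses $(1-\phi)^{-6\theta}\ge1+6\theta\phi$ for $\phi<1$, and is an equality for $\phi=1$.

Each $a\in Y_0$ has $r_a\ge\alpha(1-\theta)\ge\gamma\alpha(1+\theta)$. It therefore remains to prove

$$\sum_{a\in Y_1}r_a\ge\gamma\big(\phi-6\theta\phi(1-\phi)\big).\tag{4}$$

There are three cases.

- If $j\ge q$, the sum is at least $\gamma\phi$.
- If $j<q$ and $\phi\le1/2$, the sum is at least $\phi\nu\alpha(1-\theta)\ge\gamma\phi(1-\theta)$, because $\nu\ge K-2q$.
- Suppose $j<q$ and $\phi>1/2$. The relative gains of all of $\Omega\setminus A$ sum to at least $(k-q)(g_1+g_2)\ge\gamma$. By (2), those outside $Y_1$ contribute at most $(1-\phi)K\alpha(1+\theta)\le\gamma(1-\phi)(1+3\theta)$. So the sum over $Y_1$ is at least $\gamma(\phi-3\theta(1-\phi))$.

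Each case implies (4). $\square$

**Counting queries.** Choose $M$ with $(1-\alpha(1-\theta))^M\le\eta$. By (3), $\bar R(A)\le\eta$ whenever $|A|\ge M$. If $|A|<M$, then $R_\Omega(A)\ne\bar R(A)$ requires $|A\cap\Omega|\ge q+1$. By a union bound, this has probability at most $p=(2Mk/n)^{q+1}$.

Since $V$ is decreasing, Claim 2 allows $v=1-e^{-\gamma}-4\eta$ in Lemma 5. The numbers $M$, $k$ and $\eta$ do not depend on $n$, so $(n^q+1)p\le\eta$ for large $n$. An algorithm with at most $n^q$ queries then has, on some instance, expected value at most

$$1-e^{-\gamma}-3\eta<(1-e^{-\gamma}-\varepsilon)(1-\eta).\qquad\square$$

For one knapsack, a smaller construction of the same kind shows that the nearly linear query complexity available for submodular functions is out of reach. The proof is in Appendix B.

**Theorem 5.** *Let $0<\gamma\le1/10$, so that $1-e^{-\gamma}\ge0.95\gamma$. For large even $n$, every algorithm with ratio $0.93\gamma$ on functions with $\gamma_s\ge\gamma$ under one knapsack constraint makes $\Omega(\gamma^3n^2)$ queries. This holds even when every feasible set has at most two elements.*

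## 6 Conclusions

For set functions, the optimal ratio under one knapsack constraint is $1-e^{-\gamma_s}$, and a deterministic algorithm attains it with polynomially many queries. Under any fixed number $d\ge2$ of knapsacks and fixed $\gamma_s<1$, approaching this ratio within $\varepsilon$ has query complexity $n^{\Theta(1/\varepsilon)}$. The best exponent for one knapsack is not determined here. On the lattice, our guarantees with query complexity polynomial in $\log B$ are in terms of $\gamma_d$, while the guarantee in terms of $\gamma_s$ uses a number of queries polynomial in $k$.

## Appendix A: Proofs for Section 4

*Proof of Lemma 1.* If $l_{\max}$ satisfies (P1), return it. Otherwise, $0$ satisfies (P1) and $l_{\max}$ does not. Bisection, keeping one endpoint of each kind, finds $l$ such that $l$ satisfies (P1) and $l+1$ does not. Subtracting the two inequalities gives $\delta_{\mathbf s}(g+l\mathbf s)<t$. $\square$

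## Appendix B: Proofs for Section 5

*Proof of Lemma 5.* Let $f_\Omega=\min\{1-R_\Omega,1-\eta\}$ and $\bar f=\min\{1-\bar R,1-\eta\}$. The optimum of $f_\Omega$ is $1-\eta$.

Truncation preserves the lower bound on the submodularity ratio. To see this, fix disjoint sets $A$ and $Y$. If some $A+a$ with $a\in Y$ reaches the cap, then the truncated gain of $a$ alone equals that of $Y$. Otherwise, the single-element gains are unchanged, and the gain of $Y$ has not increased.

Both functions equal $1-\eta$ on sets of size at least $M$. Hence they differ on any fixed set with probability at most $p$. Fix the random bits of the algorithm and run it on $\bar f$. This determines at most $Q+1$ sets, counting the output. With probability at least $1-(Q+1)p$, the function $f_\Omega$ agrees with $\bar f$ on all of them. In that case the execution on $f_\Omega$ is the same, and its output has value at most $v$. Averaging over the random bits and $\Omega$ completes the proof. $\square$

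*Proof of Theorem 5.* Elements of $S_1$ cost $3$, elements of $S_2$ cost $2$, and $B=5$. The maximal feasible sets have $z=(1,1)$ or $z=(0,2)$. Put $t=\gamma/10$ and

$$G(z)=\begin{cases}1,&z=(0,0),\\1-t,&z=(1,0),\\1-3t,&z_1\ge2,\\1+t,&\text{otherwise}.\end{cases}$$

Then $G(z+e_1)+G(z+e_2)\le2G(z)$ for all $z$, and every ratio $G(z+e_i)/G(z)$ lies in $[1-4t,\,1+2.1t]$. Let

$$V(z)=(1-\gamma/2)^{z_1+z_2}G(z),\qquad g_i(z)=1-V(z+e_i)/V(z).$$

It follows that $g_i\in[\gamma/4,\gamma]$ and $g_1+g_2\ge\gamma$.

Let $\Omega$ contain one independent, uniformly random element of each part. Put $\bar R(A)=V(z(A))$. Let $R_\Omega(A)=0$ if $\Omega\subseteq A$, and $R_\Omega(A)=\bar R(A)$ otherwise. Then $1-R_\Omega$ is monotonic.

To check its submodularity ratio, take disjoint sets $A$ and $Y$ with $\Omega\not\subseteq A$.

- If $\Omega\subseteq A\cup Y$, then either one element of $Y$ has relative gain $1$, or two have relative gains summing to $g_1+g_2\ge\gamma$.
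- Otherwise, the relative gain of $Y$ is at most $\gamma|Y|$. The individual relative gains sum to at least $\gamma|Y|/4\ge\gamma\cdot\gamma|Y|$.

Thus the ratio is at least $\gamma$.

Every feasible set satisfies

$$1-\bar R\le1-(1-\gamma/2)^2(1+t)\le0.91\gamma.$$

Apply Lemma 5 with $\eta=1/100$, $M=\lceil20/\gamma\rceil$ and $p=(2M/n)^2$. If $(Q+1)p\le\gamma/100$, the ratio on some instance is at most $0.92\gamma/0.99<0.93\gamma$. Hence $Q+1>\gamma n^2/(400M^2)=\Omega(\gamma^3n^2)$. $\square$
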